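\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\subjclass[2020]{65M12; 65M15; 76M28; 35K65; 80A22}
\keywords{Lattice Boltzmann method; Over-relaxation; Stefan problem; Porous medium equation; Convergence rate; Nonlinear stability}

\begin{document}

\title[Lattice Boltzmann schemes for degenerate diffusion]{Global convergence rates and a nonlinear stability threshold for over-relaxed lattice Boltzmann schemes for degenerate diffusion}
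\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the BGK and two-relaxation-time lattice Boltzmann schemes for $\partial_tu=\Delta\varphi(u)$ on $\T^d$ ($d\geq1$), where $\varphi$ is only assumed nondecreasing and $L$-Lipschitz, as in the Stefan problem. Let $W$ be the total weight of the moving populations and $\omega_+\in(0,2)$ the even relaxation rate. If $WL<1$ for $\omega_+\le1$, or $WL<\omega_+(2-\omega_+)$ for $\omega_+>1$, we prove convergence to the weak solution for all $L^2$ data and \emph{ill-prepared} populations, uniformly in time. The rate is the optimal $\mathcal{O}(h)$ on fourth-order isotropic lattices and $\mathcal{O}(h|\log h|^{1/2})$ on the others. No monotonicity of the scheme is required. The bound $\omega_+(2-\omega_+)$ is invisible to linear stability analysis. We show that on nearest-neighbor lattices it is asymptotically sharp as $\omega_+\to2$, and exactly sharp in the two-relaxation-time family for infinitely many $\omega_+$. We also show that a linearly stable BGK scheme can diverge exponentially for the one-phase Stefan problem.
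\end{abstract}

\maketitle

\section{Introduction}

Lattice Boltzmann methods are widely used to compute melting and solidification, filtration in soils and other nonlinear diffusion processes (see \cite{Gi06,HW,HWC,SG}). They replace the diffusion equation by finitely many populations which move on a grid and relax toward a local equilibrium at a rate $\omega\in(0,2)$. Small diffusivities in lattice units correspond to \emph{over-relaxation}, $\omega>1$, where each collision sends the populations beyond equilibrium.

This paper deals with over-relaxed schemes for equations whose diffusivity may vanish. We give an explicit condition under which they converge globally in time, and we show that they can fail when it is violated.

\subsection{The degenerate diffusion equation}
On the torus $\T^d=(\R/\Z)^d$, consider
\begin{equation}\label{PDE}
\partial_tu=\Delta\varphi(u),\qquad u(0,x)=u_0(x),
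\end{equation}
where, for some $L>0$,
\begin{equation}\label{phi}
\varphi(0)=0,\qquad 0\le\varphi(r)-\varphi(s)\le L(r-s)\quad\text{for all }r\ge s.
\end{equation}
The choice $\varphi(u)=L\max(u,0)$ gives the one-phase Stefan problem, with enthalpy $u$ and temperature $\varphi(u)$. Functions with one or several bounded plateaus give the two-phase and multiphase problems. The porous medium equation with bounded data is also included, once $|u|^{m-1}u$ is continued affinely outside an interval containing the range of $u_0$. In general $u$ is discontinuous and $\nabla\varphi(u)$ jumps across a free boundary.

\subsection{The lattice Boltzmann scheme}
A \emph{lattice} is a finite set $V=-V\subset\Z^d\setminus\{0\}$ containing the unit vectors $e_1,\dots,e_d$, together with weights $w_v=w_{-v}>0$ such that $\sum_{v\in V}w_v\,v\otimes v=c_s^2\,{\rm Id}$ for some $c_s>0$. We set
\[
W:=\sum_{v\in V}w_v .
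\]
The lattice is called \emph{isotropic} if $\sum_{v\in V}w_v(v\cdot\xi)^4$ is a constant multiple of $|\xi|^4$. This holds for D1Q3, and for D2Q9, D3Q15, D3Q19 and D3Q27 with any multiple of their usual weights. It does not hold for D2Q5 and D3Q7.

Let $h=1/N$ with an integer $N\ge2$, and $\T_h=(h\Z/\Z)^d$. The unknowns are the real numbers $f_v^n(x)$, for $v\in V\cup\{0\}$, $x\in\T_h$ and $n\ge0$. Dropping the index $n$, define
\begin{equation}\label{moments}
\begin{gathered}
U:=f_0+\sum_{v\in V}f_v,\qquad \Theta:=\varphi(U),\\
g_v:=f_v-w_v\Theta\quad(v\in V),\qquad g_0:=f_0-(U-W\Theta).
\end{gathered}
\end{equation}
Thus $g$ is the deviation from equilibrium. Its even and odd parts are $g_v^\pm:=\frac12(g_v\pm g_{-v})$, and $f_v^\pm$ is defined likewise. Given $\omega_+,\omega_-\in(0,2)$, the two-relaxation-time scheme \cite{Gi05} is
\begin{equation}\label{LB}
\begin{cases}
f_v^{n,*}=f_v^n-\omega_+g_v^{n,+}-\omega_-g_v^{n,-}&\text{(collision)},\\[1mm]
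f_v^{n+1}(x+hv)=f_v^{n,*}(x)&\text{(streaming)},
\end{cases}
\end{equation}
for $v\in V\cup\{0\}$, with the time step
\begin{equation}\label{tau}
\tau:=c_s^2\Big(\frac1{\omega_-}-\frac12\Big)h^2 .
\end{equation}
The BGK scheme is the case $\omega_+=\omega_-=\omega$. A formal Chapman--Enskog expansion leads from \eqref{LB}--\eqref{tau} to \eqref{PDE} as $h\to0$.

We identify a grid function with the function on $\T^d$ that is constant on each cell $x+[-h/2,h/2)^d$. We also write $U(t)=U^n$ for $n\tau\le t<(n+1)\tau$, and similarly for $\Theta$, $f$ and $g$.

\subsection{Literature on lattice Boltzmann schemes}
The equilibria in \eqref{moments} are those of the nonlinear diffusion models of Ginzburg \cite{Gi05,Gi06} and Shi and Guo \cite{SG}, and of the enthalpy models of Huang, Wu and Cheng \cite{HW,HWC}, in the absence of convection. These works rest on formal expansions and numerical tests.

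Rigorous convergence results are mainly of two kinds. The first uses linear stability, established by von Neumann analysis \cite{GHK} or in a weighted $L^2$ norm, as by Junk and Yong \cite{JYong}. It allows over-relaxation, but it concerns linear equations or smooth solutions. We refer to Junk and Yang \cite{JYang} and Koike \cite{Ko} for viscous flows, and to Dellacherie \cite{De} and Luddens \cite{Lu} for linear convection--diffusion.

The second kind uses monotonicity. Elton, Levermore and Rodrigue \cite{ELR} proved in this way the convergence of some schemes to smooth solutions of nonlinear convection--diffusion equations. For scalar conservation laws, convergence to weak solutions was obtained by Caetano, Dubois and Graille \cite{CDG}, Aregba-Driollet \cite{Ar}, and Aregba-Driollet and Bellotti \cite{AB}. The last two papers allow over-relaxation as long as the collision remains monotone. This approach does not extend to the degenerate problem \eqref{PDE} with over-relaxed BGK collisions: wherever $\varphi'(U)=0$, one has $\partial f_v^*/\partial f_v=1-\omega<0$ for $v\in V$.

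Kinetic entropies in the sense of Bouchut \cite{Bo} decrease by convexity when $\omega\le1$; see for instance \cite{ABNT}. For $\omega>1$, entropic schemes \cite{KFO} enforce this decrease by adjusting $\omega$ at each node and each step.

\subsection{Literature on the approximation of degenerate diffusion}
Bouchut, Guarguaglini and Natalini \cite{BGN} proved the convergence of monotone BGK models to degenerate parabolic equations, and Aregba-Driollet, Natalini and Tang \cite{ANT} studied the associated relaxed schemes. Ma and Zhao \cite{MZ} recently justified, for smooth solutions, the diffusive limit of a lattice Boltzmann model that is continuous in space and time. Over-relaxation is a discrete-time effect and does not occur in these settings.

For implicit finite element methods for \eqref{PDE}, energy estimates of order $h^{1/2}$ are due to Elliott \cite{El} and Nochetto and Verdi \cite{NV}. Rulla and Walkington \cite{RW} reached essentially first order in two dimensions.

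\subsection{Aims of the paper}
We know of no convergence theorem for the over-relaxed scheme \eqref{LB} with a degenerate $\varphi$, even in one dimension and without a rate. Our subject is therefore the following problem: \textit{when does an over-relaxed lattice Boltzmann scheme converge to the weak solution of \eqref{PDE}, and is linear stability enough?}

We prove convergence, at first order up to a possible logarithm and uniformly in time, under an explicit condition that can be met for every pair $\omega_\pm\in(0,2)$. We then show that linear stability is not enough, and that our condition is sharp in two senses. Boundaries and convection are not considered.

\section{Main results}

\subsection{The stable regime}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\T^d)$. We set $\|f\|^2:=\sum_{v\in V\cup\{0\}}\|f_v\|^2$, and similarly for $g$. The forward difference gradient is denoted by $\nabla_h$. For $F$ of mean zero,
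\[
\|F\|_{\dot H^{-1}}^2:=\sum_{k\in2\pi\Z^d\setminus\{0\}}|k|^{-2}|\widehat F(k)|^2,\qquad \widehat F(k):=\int_{\T^d}F(x)e^{-ik\cdot x}\,dx .
\]
The only facts about \eqref{PDE} that we need are classical.

\begin{prop}[see \cite{Br,Va}]\label{P1}
Assume \eqref{phi} and $u_0\in L^2$. Then \eqref{PDE} has a unique distributional solution $u\in L^\infty(\R^+;L^2)\cap C(\R^+;H^{-1})$. Its mean is constant, and
\begin{equation}\label{cont}
\sup_{t\ge0}\|u(t)\|\le\|u_0\|,\qquad \int_0^\infty\|\nabla\varphi(u)\|^2\,dt\le\frac L2\|u_0\|^2 .
\end{equation}
\end{prop}

Our stability condition is
\begin{equation}\label{S}
WL<\begin{cases}1&\text{if }0<\omega_+\le1,\\ \omega_+(2-\omega_+)&\text{if }1<\omega_+<2.\end{cases}
\end{equation}
It does not involve $\omega_-$. In the next two theorems, $C$ depends only on the lattice, on $\omega_\pm$ and on $L$.

\begin{theorem}\label{T1}
Let $d\ge1$ and $\omega_\pm\in(0,2)$, and assume \eqref{phi} and \eqref{S}. Every solution of \eqref{LB} satisfies
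\begin{equation}\label{stab}
\sup_{t\ge0}\Big(\|\Theta(t)\|^2+\sum_{v\in V}\|f_v(t)\|^2\Big)+\int_0^\infty\Big(\|\nabla_h\Theta\|^2+\frac1{h^2}\|g\|^2\Big)\,dt\le C\|f^0\|^2 .
\end{equation}
\end{theorem}

The initial populations are not assumed to be close to equilibrium. The error estimate also holds for such \emph{ill-prepared} data. Let
\[
\varepsilon_h:=\begin{cases}h&\text{if the lattice is isotropic},\\ h|\log h|^{1/2}&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $u$ be the solution of \eqref{PDE} with $u_0\in L^2$. Let $f$ be a solution of \eqref{LB} such that $U^0$ and $u_0$ have the same mean. Then
\begin{equation}\label{err}
\begin{aligned}
&\sup_{t\ge0}\|(U-u)(t)\|_{\dot H^{-1}}^2+\int_0^\infty\Big(\|\varphi(U)-\varphi(u)\|^2+\langle\varphi(U)-\varphi(u),U-u\rangle\Big)\,dt\\
&\qquad\le C\|U^0-u_0\|_{\dot H^{-1}}^2+C\varepsilon_h^2\big(\|f^0\|^2+\|u_0\|^2\big).
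\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Suppose that $U^0$ consists of the cell averages of $u_0$ and that $g^0=0$. Then $\|f^0\|\le C\|u_0\|$, and $\|U^0-u_0\|_{\dot H^{-1}}\le Ch\|u_0\|$ by duality and Poincar\'e's inequality on each cell. The right-hand side of \eqref{err} is then at most $C\varepsilon_h^2\|u_0\|^2$. The order $h$ cannot be improved: for $u_0=\sin(2\pi x_1/h)$, we have $U=0$ and $\|u_0\|_{\dot H^{-1}}=h\|u_0\|/(2\pi)$.
\end{remark}

\begin{remark}
Multiplying all weights by a small constant multiplies $W$ and $\tau$ by that constant. Hence \eqref{S} is a CFL condition, and it can be met for any $\omega_\pm$ and $L$. For D2Q9 with the usual weights and $L=1$, we have $W=5/9$, and \eqref{S} means $\omega_+<5/3$.
\end{remark}

\subsection{Strategy of proof for the stable regime}
Theorem \ref{T1} uses a kinetic entropy of the type introduced in \cite{Bo}. It is quadratic except in the rest population. An over-relaxed collision may increase the non-quadratic part, and \eqref{S} ensures that the quadratic part loses more.

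For Theorem \ref{T2}, we combine the dissipation bound with an energy estimate for the stream function of the error, which is the time primitive of the flux error. This method was used for the relaxation of the damped Euler equations by Junca and Rascle \cite{JR} in one dimension, and by Crin-Barat, Peng and Shou \cite{CPS} in several dimensions. It needs only the monotonicity of $\varphi$, and no stability estimate for differences of numerical solutions. Two further steps give first order for weak solutions.

First, we find a corrector $R$ and a discrete version $A_h$ of $-\Delta$ such that
\[
(U-R)^{n+1}-(U-R)^n=-\tau A_h\varphi(U^n)
\]
holds exactly (Lemma \ref{Lcorr}). This identity is related to the recurrence equations of d'Humi\`eres and Ginzburg \cite{HG}. The corrector is controlled by Theorem \ref{T1} alone, and it contains the initial layer.

Second, the consistency error of $A_h$ is too singular to be estimated directly at order $h$. We remove it by constructing two probability kernels with $-\Delta K_1=A_hK_2$ (Lemma \ref{Lker}) and comparing $U-R$ with $K_1*u$. As in the doubling of variables \cite{Ku}, the nonlinear terms become averages over pairs of points. They keep a sign, although $K_1\ne K_2$, because the primitive of $\varphi$ is convex (Lemma \ref{Lid}). Convexity plays a similar role for time discretizations in \cite{NSV}.

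\subsection{The unstable regime}
If $WL<1$, the schemes obtained by replacing $\varphi$ with a linear function of slope in $[0,L]$ are $L^2$-stable for all $\omega_\pm\in(0,2)$; see Remark \ref{Rlin}. The second line of \eqref{S} is thus a nonlinear restriction.

We say that the scheme has a \emph{persistent wave with slope $L$} if there are a function $\varphi$ satisfying \eqref{phi}, an even integer $J\ge4$, a vector $\xi\in\frac{2\pi}J\Z^d\setminus2\pi\Z^d$ and a number $\nu\in\mathbb C$ with the following property. Whenever $J$ divides $N$, \eqref{LB} has a solution, bounded independently of $N$, such that
\begin{equation}\label{wave}
U^n(x)=\re(\nu e^{i\zeta}),\qquad \varphi(U^n(x))=\cos\zeta,\qquad \zeta:=\frac{2\pi n}J+\frac{\xi\cdot x}h .
\end{equation}
In this case $U^0$ has mean zero and period $Jh$, so that $\|U^0\|_{\dot H^{-1}}=\mathcal O(h)$. On the other hand, $\int_0^T\|\varphi(U)\|^2dt\to T/2$ as $h\to0$. Hence \eqref{err} fails for $u=0$, even on bounded time intervals.

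Let $W_{\rm o}>0$ be the sum of the weights $w_v$ for which $v_1+\dots+v_d$ is odd. We have $W_{\rm o}=W$ for the nearest-neighbor lattice $V=\{\pm e_1,\dots,\pm e_d\}$ and for D3Q15. For D2Q9, $W_{\rm o}=\frac45W$.

\begin{theorem}\label{T3}
Let $d\ge1$.
\begin{itemize}
\item[(i)] For every lattice, every $\omega_-\in(0,2)$ and every $\omega_+<2$ close enough to $2$, there is a persistent wave with a slope $L$, independent of $\omega_-$, such that
\[
W_{\rm o}L=\omega_+(2-\omega_+)+\mathcal O\big((2-\omega_+)^2\big).
\]
\item[(ii)] Let $V=\{\pm e_1,\dots,\pm e_d\}$ and $\omega_+=2-m^{-2}$ with an integer $m\ge2$. If $WL>\omega_+(2-\omega_+)$, there is a persistent wave with slope $L$ for all sufficiently small $\omega_->0$.
\end{itemize}
\end{theorem}

For the simplest Stefan nonlinearity, arbitrarily small data can even grow without bound.

\begin{theorem}\label{T4}
Let $d\ge1$, $V=\{\pm e_1,\dots,\pm e_d\}$ and $\varphi(u)=L\max(u,0)$ with $WL=7/10$. For every $\omega<2$ close enough to $2$, there are $\lambda>1$ and $c>0$ such that, whenever $3$ divides $N$, the BGK scheme has a solution with $\|f^0\|_{L^\infty}\le1$, $U^0$ of mean zero and
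\begin{equation}\label{growth}
\|U^n\|_{\dot H^{-1}}\ge c\,h\,\lambda^{n/4}\qquad\text{for all }n\ge0 .
\end{equation}
Consequently, the solution with data $e^{-1/h}f^0$ satisfies $\|U(t)\|_{\dot H^{-1}}\to\infty$ as $h\to0$, for every $t>0$.
\end{theorem}

\begin{remark}
Theorem \ref{T3}(i) applies to the BGK scheme. We do not determine the exact BGK threshold at a fixed $\omega$, but when $W_{\rm o}=W$ the gap is already small at moderate values. For $\omega=\sqrt3$, the scheme converges if $WL<2\sqrt3-3\approx0.464$, and formula \eqref{Lodd} below with $J=6$ gives a persistent wave with $WL=1/2$. With $J=4$, it gives a wave with $WL<1$ for every $\omega>\sqrt2$, and $\varphi$ is then a two-phase Stefan nonlinearity. The solutions in Theorems \ref{T3} and \ref{T4} are not initialized at equilibrium.
\end{remark}

\subsection{Strategy of proof for the unstable regime}
The scheme is a linear system in feedback with the scalar function $\varphi$. For Theorem \ref{T3}, we prescribe a sinusoidal temperature, solve the linear system for $U$, and interpolate a monotone $\varphi$ through the finitely many resulting points. This is how Seiler and Carrasco \cite{SC} construct periodic counterexamples to the discrete-time Kalman conjecture. Related cycles are known for the heavy-ball method \cite{FHDA,GTD,LRP}. Here the wave numbers must be chosen so that the slope of $\varphi$ approaches the bound in \eqref{S}.

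For Theorem \ref{T4}, patterns of period $3h$ reduce the scheme to a piecewise linear map of $\R^3$. At $\omega=2$, its restriction to an invariant plane belongs to the family of area-preserving maps studied by Lagarias and Rains \cite{LR}. We find an expanding periodic ray, which persists for $\omega$ near $2$.

\section{Preliminaries and discrete norms}

In Sections 3--5, the positive constants $c$ and $C$ depend only on the lattice, on $\omega_\pm$ and on $L$, and $X\sim Y$ means $cX\le Y\le CX$. We use throughout the notation
\[
a:=1-\omega_+,\qquad b:=1-\omega_-,\qquad q(y):=1+ab-(a+b)y .
\]
Since $|a|,|b|<1$ and $q(\pm1)=(1\mp a)(1\mp b)$, the function $q$ is positive on $[-1,1]$.

For a grid function $F$, let $\mathcal F_hF(k):=h^d\sum_{x\in\T_h}F(x)e^{-ik\cdot x}$. Parseval's identity holds on the set $Z_h:=2\pi\Z^d\cap[-\pi/h,\pi/h)^d$. For $v\in V$, the operators
\[
M_vF:=\frac{F(\cdot+hv)+F(\cdot-hv)}2,\qquad D_vF:=\frac{F(\cdot+hv)-F(\cdot-hv)}2
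\]
have the symbols $\cos(hv\cdot k)$ and $i\sin(hv\cdot k)$. They commute, $D_v^2=M_v^2-1$, and $q(M_v)$ is invertible. Define
\begin{equation}\label{Ah}
A_h:=\frac{(1-a)(1+b)}{\tau}\sum_{v\in V}w_v\,q(M_v)^{-1}(1-M_v).
\end{equation}
By \eqref{tau}, $\tau=\frac{c_s^2(1+b)}{2(1-b)}h^2$. The symbol of $A_h$ is therefore $h^{-2}\alpha(hk)$, where
\begin{equation}\label{alpha}
\alpha(\xi):=\frac{2q(1)}{c_s^2}\sum_{v\in V}w_v\frac{1-\cos(v\cdot\xi)}{q(\cos(v\cdot\xi))}=|\xi|^2+\alpha_4\sum_{v\in V}w_v(v\cdot\xi)^4+\mathcal O(|\xi|^6)
\end{equation}
with a constant $\alpha_4\in\R$. The function $\alpha$ is smooth and even. Since $V$ contains $e_1,\dots,e_d$, we have $\alpha(\xi)\sim|\xi|^2$ on $[-\pi,\pi]^d$.

For grid functions $F$ and $G$, with $G$ of mean zero, set
\[
\|F\|_{1,h}^2:=\langle A_hF,F\rangle,\qquad \|G\|_{-1,h}^2:=\langle A_h^{-1}G,G\rangle .
\]
Parseval's identity gives $|\langle F,G\rangle|\le\|F\|_{1,h}\|G\|_{-1,h}$ and
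\begin{equation}\label{norms}
\|A_hF\|_{-1,h}=\|F\|_{1,h}\sim\|\nabla_hF\|\le\frac Ch\|F\|,\qquad h\|G\|\le C\|G\|_{-1,h}.
\end{equation}
A function $P$ on $\T^d$ is called \emph{band-limited} if $\widehat P(k)=0$ for $|k|>1/h$. We denote by $\Pi P$ the grid function of its values on $\T_h$. Then $\mathcal F_h\Pi P=\widehat P$ on $Z_h$.

\begin{lemma}\label{Lnorm}
For every grid function $G$ of mean zero, $\|G\|_{-1,h}\sim\|G\|_{\dot H^{-1}}$. If $P$ and $Q$ are band-limited, then $\Pi P$ and $P$ have the same mean, and
\[
\langle\Pi P,\Pi Q\rangle=\langle P,Q\rangle,\qquad \|\Pi P-P\|_{\dot H^{-1}}\le Ch\|P\| .
\]
\end{lemma}

\noindent{\bf Proof.}
A grid function $F$ satisfies $\widehat F(k)=s(hk)\mathcal F_hF(k)$, where $s(\xi)=\prod_j\frac{\sin(\xi_j/2)}{\xi_j/2}$. On $[-\pi,\pi]^d$ we have $(2/\pi)^d\le s\le1$ and $|1-s(\xi)|\le C|\xi|$. Moreover,
\[
\sum_{k\notin Z_h}|k|^{-2}|\widehat F(k)|^2\le h^2\|F\|^2 .
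\]
Taking $F=G$ and using \eqref{norms} gives the equivalence of norms. The two identities follow from $\mathcal F_h\Pi P=\widehat P$ on $Z_h$. Taking $F=\Pi P$ gives the last inequality. \hfill$\Box$

\section{The stable regime (I): Proof of Theorem \ref{T1}}

\subsection{The entropy inequality}
Since $WL<1$, the map $U\mapsto U-W\varphi(U)$ is an increasing bijection of $\R$. Define $\psi$ by
\[
\psi\big(U-W\varphi(U)\big)=\varphi(U).
\]
By \eqref{phi}, $\psi$ is nondecreasing, $\psi(0)=0$, and $\psi$ is Lipschitz with constant $L/(1-WL)$. At a single node, set
\[
\mathcal H(f):=\Psi(f_0)+\sum_{v\in V}\frac{f_v^2}{2w_v},\qquad \Psi(r):=\int_0^r\psi(s)\,ds,\qquad |g|_w^2:=\sum_{v\in V}\frac{g_v^2}{w_v}.
\]
The function $\Psi$ is convex, and $0\le\Psi(r)\le Cr^2$.

\begin{lemma}\label{Lent}
Under \eqref{S}, each collision satisfies
\[
\mathcal H(f^*)+c\big(g_0^2+|g|_w^2\big)\le\mathcal H(f).
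\]
\end{lemma}

\noindent{\bf Proof.}
By \eqref{moments}, $g_0=-\sum_{v\in V}g_v=-\sum_{v\in V}g_v^+$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{g0}
g_0^2\le W|g^+|_w^2 .
\end{equation}
Let $r=U-W\Theta$, so that $\psi(r)=\Theta$, and let $B(s):=\Psi(r+s)-\Psi(r)-\Theta s$. This function is convex, and
\begin{equation}\label{Bs}
0\le B(s)\le\frac{L}{2(1-WL)}s^2 .
\end{equation}
We expand $\mathcal H$ around the equilibrium $f-g$. The linear term is $\Theta(g_0+\sum_{v\in V}g_v)=0$, and $g^+$, $g^-$ are orthogonal because $w_v=w_{-v}$. Thus
\[
\mathcal H(f)=\mathcal H(f-g)+\tfrac12|g^+|_w^2+\tfrac12|g^-|_w^2+B(g_0).
\]
The collision preserves $U$, hence the equilibrium, and replaces $(g^+,g^-,g_0)$ with $(ag^+,bg^-,ag_0)$. Therefore
\begin{equation}\label{dH}
\mathcal H(f)-\mathcal H(f^*)=\frac{1-a^2}2|g^+|_w^2+\frac{1-b^2}2|g^-|_w^2+B(g_0)-B(ag_0).
\end{equation}
If $a\ge0$, then $B(ag_0)\le aB(g_0)\le B(g_0)$. If $a<0$, then \eqref{g0} and \eqref{Bs} yield
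\[
\mathcal H(f)-\mathcal H(f^*)\ge\frac12\Big(1-\frac{a^2}{1-WL}\Big)|g^+|_w^2+\frac{1-b^2}2|g^-|_w^2 .
\]
The first coefficient is positive by \eqref{S}, since $1-a^2=\omega_+(2-\omega_+)$. In both cases we conclude with \eqref{g0}. \hfill$\Box$

\subsection{Uniform estimates}
Streaming preserves $\sum_x\mathcal H(f(x))$. Summing Lemma \ref{Lent} over $x$ and $n$, we obtain
\begin{equation}\label{sumH}
\sup_{n\ge0}\sum_{v\in V}\|f_v^n\|^2+\sum_{n\ge0}\|g^n\|^2\le C\|f^0\|^2 .
\end{equation}
Since $w_v\Theta=f_v-g_v$ and $\tau\sim h^2$, this bounds all the terms in \eqref{stab} except the gradient.

To bound the gradient, write $g^*=ag^++bg^-$. The streaming step reads
\begin{align*}
w_v\big(\Theta^{n+1}(x+hv)-\Theta^n(x)\big)&=g_v^{n,*}(x)-g_v^{n+1}(x+hv)\qquad(v\in V),\\
(U-W\Theta)^{n+1}(x)-(U-W\Theta)^n(x)&=g_0^{n,*}(x)-g_0^{n+1}(x).
\end{align*}
As $\psi$ is Lipschitz, the second line gives $\|\Theta^{n+1}-\Theta^n\|\le C(\|g^n\|+\|g^{n+1}\|)$. Combining this with the first line for $v=e_1,\dots,e_d$, we get
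\[
h\|\nabla_h\Theta^n\|\le C\big(\|g^n\|+\|g^{n+1}\|\big).
\]
Squaring, summing over $n$ and using \eqref{sumH} proves Theorem \ref{T1}. \hfill$\Box$

\begin{remark}\label{Rlin}
If $\varphi$ is linear and $WL<1$, then $B(ag_0)=a^2B(g_0)$ in \eqref{dH}, so \eqref{sumH} holds for all $\omega_\pm\in(0,2)$. For a positive slope, $\mathcal H$ is a positive definite quadratic form, which is the stability structure of \cite{JYong}. For the slope zero, the moving populations decay geometrically, and $f_0$ stays bounded because $f_0^{n+1}-f_0^n=\omega_+\sum_{v\in V}f_v^n$. In both cases the scheme is $L^2$-stable.
\end{remark}

\section{The stable regime (II): Proof of Theorem \ref{T2}}

\subsection{The corrected equation}
Define the corrector
\begin{equation}\label{R}
R^n:=\sum_{v\in V}q(M_v)^{-1}\Big(a(1+b)(1-M_v)f_v^{n,+}+b(1-a)D_vf_v^{n,-}\Big).
\end{equation}
It has mean zero.

\begin{lemma}\label{Lcorr}
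Every solution of \eqref{LB} satisfies
\[
(U^{n+1}-R^{n+1})-(U^n-R^n)=-\tau A_h\Theta^n .
\]
\end{lemma}

\noindent{\bf Proof.}
Fix $v\in V$ and write $M=M_v$, $D=D_v$. Let $(p,j)$, $(p^*,j^*)$ and $(p',j')$ be the pair $(f_v^+,f_v^-)$ at step $n$, after the collision, and at step $n+1$, respectively. Then \eqref{LB} for $\pm v$ is equivalent to
\begin{equation}\label{link}
p^*=ap+(1-a)w_v\Theta^n,\quad j^*=bj,\quad p'=Mp^*-Dj^*,\quad j'=Mj^*-Dp^* .
\end{equation}
Using $D^2=M^2-1$, we deduce that $bDj=Mp^*-p'$ and $Dj'=p^*-Mp'$. Consequently,
\begin{align*}
&-(1-a)(1+b)(1-M)w_v\Theta^n+a(1+b)(1-M)(p'-p)+b(1-a)D(j'-j)\\
&\qquad=(1+b)(1-M)(ap'-p^*)+(1-a)\big(b(p^*-Mp')-Mp^*+p'\big)\\
&\qquad=q(M)(p'-p^*).
\end{align*}
Apply $q(M)^{-1}$ and sum over $v\in V$. The left-hand side becomes $-\tau A_h\Theta^n+R^{n+1}-R^n$. The right-hand side becomes $\sum_{v\in V}(f_v^{n+1}-f_v^{n,*})$. This equals $U^{n+1}-U^n$, because the collision preserves $U$ and $f_0^{n+1}=f_0^{n,*}$. \hfill$\Box$

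\medskip
For $n\tau\le t<(n+1)\tau$, let
\[
\widetilde U(t):=U^n-R^n-(t-n\tau)A_h\Theta^n .
\]
By Lemma \ref{Lcorr}, $\widetilde U$ is continuous and piecewise affine in time, it has the same mean as $U^0$, and
\begin{equation}\label{Ut}
\partial_t\widetilde U=-A_h\Theta .
\end{equation}

\begin{lemma}\label{Lrem}
The corrected unknown satisfies
\begin{equation}\label{rem}
\sup_{t\ge0}\|(\widetilde U-U)(t)\|_{-1,h}\le Ch\|f^0\|,\qquad \int_0^\infty\|\widetilde U-U\|_{-1,h}^2\,dt\le Ch^4\|f^0\|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
By \eqref{norms}, $\|\widetilde U-U\|_{-1,h}\le\|R\|_{-1,h}+\tau\|\Theta\|_{1,h}$. The symbols of $1-M_v$ and $D_v$ are bounded by $Ch|k|$, and that of $1-M_v$ is also bounded by $Ch^2|k|^2$. Inserting $f_v^+=w_v\Theta+g_v^+$ and $f_v^-=g_v^-$ in \eqref{R}, we find
\[
\|\widetilde U-U\|_{-1,h}\le Ch^2\|\nabla_h\Theta\|+Ch\|g\| .
\]
The second estimate in \eqref{rem} now follows from \eqref{stab}. For the first one, use $h\|\nabla_h\Theta\|\le C\|\Theta\|$, together with \eqref{stab} and \eqref{sumH}. \hfill$\Box$

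\subsection{Two averaging kernels}

\begin{lemma}\label{Lker}
There are even, nonnegative, band-limited functions $K_1,K_2$ on $\T^d$, of integral one, such that, for $i=1,2$ and $k\in2\pi\Z^d$,
\begin{align}
&|k|^2\widehat K_1(k)=h^{-2}\alpha(hk)\widehat K_2(k),\label{K1}\\
&K_i\ge ch^{-d}\quad\text{on }[-h/2,h/2]^d,\label{K2}\\
&0\le1-\widehat K_i(k)\le C\min\big(h|k|,\varepsilon_h^2|k|^2\big).\label{K3}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
We first work on $\R^d$. Let $\gamma=4$ if the lattice is isotropic and $\gamma=2$ otherwise, and set $\Gamma(y):=(1+|y|)^{-d-\gamma}$. Splitting the convolution integral according to which argument is larger shows that $\Gamma*\Gamma\le C\Gamma$.

Let $m(\xi):=\alpha(\xi)/|\xi|^2-1$, with $m(0):=0$. By \eqref{alpha},
\[
m(\xi)=m_0|\xi|^2+m_1(\xi),
\]
where $m_0$ is a constant (zero if $\gamma=2$) and $|\xi|^2m_1(\xi)$ is a smooth function which is $\mathcal O(|\xi|^{\gamma+2})$ at the origin. Hence $|\nabla^lm_1(\xi)|\le C_l|\xi|^{\gamma-l}$ for $0<|\xi|\le2$ and all $l\ge0$.

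Fix an even function $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on the unit ball. For $0<\delta\le1$, let $e_\delta$ be the inverse Fourier transform of $\chi(\xi)m(\delta\xi)$. It is real and even, and we claim that
\begin{equation}\label{ed}
|e_\delta|\le C\delta^2\,\Gamma,
\end{equation}
with $C$ independent of $\delta$. The contribution of $m_0$ is $\delta^2$ times a fixed Schwartz function. For the remaining part, use a smooth dyadic partition of unity to split $\chi(\xi)m_1(\delta\xi)$ into pieces supported where $|\xi|\sim2^{-j}$, $j\ge0$. The derivatives of order $l$ of the $j$th piece are bounded by $C_l\delta^\gamma2^{-j(\gamma-l)}$. After integration by parts, its inverse Fourier transform is bounded by
\[
C\delta^\gamma2^{-j(d+\gamma)}\big(1+2^{-j}|y|\big)^{-d-\gamma-1}.
\]
The sum over $j$ is at most $C\delta^\gamma\Gamma(y)$, which proves \eqref{ed}.

Next, let $\eta$ be the square of a nonzero, real, even Schwartz function whose Fourier transform is supported in $\{|\xi|\le1/2\}$. Let $\kappa_2$ be the multiple of $\eta*\Gamma$ with integral one. Then $\widehat\kappa_2$ is supported in the unit ball. Also $\kappa_2\sim\Gamma$, since $\Gamma(y)\Gamma(z)\le\Gamma(y-z)\le\Gamma(y)/\Gamma(z)$. Define
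\[
\kappa_1:=\kappa_2+\kappa_2*e_\delta .
\]
By \eqref{ed}, $|\kappa_2*e_\delta|\le C\delta^2\kappa_2$. We fix $\delta$ so small that $\frac12\kappa_2\le\kappa_1\le2\kappa_2$. Since $\widehat\kappa_1(\xi)=(1+m(\delta\xi))\widehat\kappa_2(\xi)$, the function $\kappa_1$ also has integral one.

Finally, let $r=h/\delta$ and
\[
K_i(x):=\sum_{l\in\Z^d}r^{-d}\kappa_i\Big(\frac{x+l}r\Big),\qquad\text{so that}\qquad\widehat K_i(k)=\widehat\kappa_i(rk).
\]
These functions are band-limited and satisfy \eqref{K1}. The term $l=0$ gives \eqref{K2}. For \eqref{K3}, we have
\[
0\le1-\widehat\kappa_i(\xi)=\int_{\R^d}\big(1-\cos(\xi\cdot y)\big)\kappa_i(y)\,dy\le C\int_{\R^d}\min\big(1,|\xi|^2|y|^2\big)\Gamma(y)\,dy .
\]
The last integral is at most $C|\xi|$. It is at most $C|\xi|^2$ if $\gamma=4$, and at most $C|\xi|^2\log(e+1/|\xi|)$ if $\gamma=2$. Since $|rk|\ge h$ for $k\ne0$, this proves \eqref{K3}. \hfill$\Box$

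\subsection{The error equation}
Write $\theta:=\varphi(u)$ and $K_iF:=K_i*F$. The grid function
\[
E:=\widetilde U-\Pi K_1u
\]
has mean zero. By \eqref{PDE} and \eqref{K1}, $\partial_t\Pi K_1u=-A_h\Pi K_2\theta$. Together with \eqref{Ut}, this gives
\begin{equation}\label{Eeq}
\partial_tE=-A_h(\Theta-\Pi K_2\theta).
\end{equation}
The stream function of the error is $-\nabla_hA_h^{-1}E$, a time primitive of $\nabla_h(\Theta-\Pi K_2\theta)$. Its $L^2$ norm is equivalent to $\|E\|_{-1,h}$, and we work with the latter.

Let $\Phi$ be a primitive of $\varphi$. Since $\Phi$ is convex,
\[
\mathcal B(r,s):=\Phi(r)-\Phi(s)-\varphi(s)(r-s)\ge0 .
\]
We introduce
\begin{align*}
\mathcal D(t)&:=h^d\sum_{x\in\T_h}\int_{\T^d}\Big(K_1(x-y)\mathcal B\big(u(y),U(x)\big)+K_2(x-y)\mathcal B\big(U(x),u(y)\big)\Big)\,dy,\\
\mathcal G(t)&:=\sum_{k\ne0}\frac{1-\widehat K_1(k)\widehat K_2(k)}{|k|^2}\,|\widehat u(t,k)|^2 .
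\end{align*}

\begin{lemma}\label{Lid}
For almost every $t>0$,
\begin{equation}\label{id}
\frac12\frac d{dt}\Big(\|E\|_{-1,h}^2+\mathcal G\Big)+\mathcal D=-\langle\Theta-\Pi K_2\theta,\widetilde U-U\rangle .
\end{equation}
Moreover,
\begin{equation}\label{DG}
\mathcal D\ge c\,\langle\Theta-\theta,U-u\rangle,\qquad 0\le\mathcal G\le C\varepsilon_h^2\|u\|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
By \eqref{Eeq},
\begin{equation}\label{id1}
\frac12\frac d{dt}\|E\|_{-1,h}^2=-\langle\Theta-\Pi K_2\theta,U-\Pi K_1u\rangle-\langle\Theta-\Pi K_2\theta,\widetilde U-U\rangle .
\end{equation}
We have $\int K_i(x-y)\,dy=1$ for every $x$. By Lemma \ref{Lnorm}, we also have $h^d\sum_xK_i(x-y)=1$ for every $y$. Hence the terms containing $\Phi$ cancel in $\mathcal D$, and
\begin{equation}\label{id2}
\mathcal D=\langle\Theta,U\rangle-\langle\Theta,\Pi K_1u\rangle-\langle\Pi K_2\theta,U\rangle+\langle\theta,u\rangle .
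\end{equation}
Since $\partial_t\widehat u=-|k|^2\widehat\theta$ and $u,\theta\in L^\infty(\R^+;L^2)$, the function $\mathcal G$ is Lipschitz. Using Lemma \ref{Lnorm} again,
\begin{equation}\label{id3}
\frac12\frac{d\mathcal G}{dt}=\langle K_2\theta,K_1u\rangle-\langle\theta,u\rangle=\langle\Pi K_2\theta,\Pi K_1u\rangle-\langle\theta,u\rangle .
\end{equation}
Adding \eqref{id1}, \eqref{id2} and \eqref{id3} gives \eqref{id}.

The integrand in $\mathcal D$ is nonnegative, so we obtain a lower bound by restricting $y$ to the cell of $x$. The first inequality in \eqref{DG} then follows from \eqref{K2} and the identity
\[
\mathcal B(r,s)+\mathcal B(s,r)=(\varphi(r)-\varphi(s))(r-s).
\]
Finally, $\widehat K_i\in[-1,1]$, and therefore $0\le1-\widehat K_1\widehat K_2\le(1-\widehat K_1)+(1-\widehat K_2)$. With \eqref{K3}, this gives the bounds on $\mathcal G$. \hfill$\Box$

\subsection{Global error estimates}
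By \eqref{K1},
\[
\|\Pi K_2\theta\|_{1,h}^2=\sum_k|k|^2\widehat K_1(k)\widehat K_2(k)|\widehat\theta(k)|^2\le\|\nabla\theta\|^2 .
\]
It follows from \eqref{cont}, \eqref{stab} and \eqref{rem} that
\begin{align*}
\int_0^\infty\big|\langle\Theta-\Pi K_2\theta,\widetilde U-U\rangle\big|\,dt
&\le\int_0^\infty\big(\|\Theta\|_{1,h}+\|\nabla\theta\|\big)\|\widetilde U-U\|_{-1,h}\,dt\\
&\le Ch^2\big(\|f^0\|^2+\|u_0\|^2\big).
\end{align*}
Integrating \eqref{id} in time and using \eqref{DG} and $h\le C\varepsilon_h$, we obtain
\begin{equation}\label{almost}
\begin{aligned}
&\sup_{t\ge0}\|E(t)\|_{-1,h}^2+\int_0^\infty\langle\Theta-\theta,U-u\rangle\,dt\\
&\qquad\le C\|E(0)\|_{-1,h}^2+C\varepsilon_h^2\big(\|f^0\|^2+\|u_0\|^2\big).
\end{aligned}
\end{equation}
To return to $U-u$, write
\[
E-(U-u)=(\widetilde U-U)+(K_1u-\Pi K_1u)+(u-K_1u).
\]
Each of the three terms has mean zero. By Lemma \ref{Lnorm}, \eqref{rem}, \eqref{K3} and \eqref{cont},
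\[
\sup_{t\ge0}\|E(t)-(U-u)(t)\|_{\dot H^{-1}}\le Ch\big(\|f^0\|+\|u_0\|\big).
\]
Since $\|E\|_{-1,h}\sim\|E\|_{\dot H^{-1}}$, we may replace $\|E\|_{-1,h}$ with $\|U-u\|_{\dot H^{-1}}$ on both sides of \eqref{almost}. Lastly, $\|\Theta-\theta\|^2\le L\langle\Theta-\theta,U-u\rangle$ by \eqref{phi}. This proves \eqref{err}. \hfill$\Box$

\section{The unstable regime (I): Proof of Theorem \ref{T3}}

\subsection{Construction of persistent waves}
Let $J\ge4$ be even and $\xi\in\frac{2\pi}J\Z^d\setminus2\pi\Z^d$. Set
\[
s:=\frac{2\pi}J,\quad z:=e^{is},\quad \varrho:=\tan\frac s2,\quad c_v:=\cos(v\cdot\xi),\quad \Delta_v:=z^2-(a+b)c_vz+ab .
\]
Since $\im(\Delta_v/z)=(1-ab)\sin s\ne0$, we can define
\begin{equation}\label{nu}
\nu:=-\frac{(1-a)z(z+b)}{z-1}\sum_{v\in V}\frac{w_v(1-c_v)}{\Delta_v},\qquad \mu:=\re\nu-\frac{|\im\nu|}{\varrho}.
\end{equation}
For the same reason, $\nu$ and $\mu$ extend continuously to $b=1$.

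\begin{lemma}\label{Lwave}
If $\mu>0$, the scheme has a persistent wave with slope $L$ for every $L\ge1/\mu$.
\end{lemma}

\noindent{\bf Proof.}
We begin with the nonlinearity. For $0\le l\le J/2$, let $I_l$ be the closed interval with center $\re\nu\,\cos(ls)$ and half-length $|\im\nu|\sin(ls)$. The identity
\[
\cos(ls)-\cos((l+1)s)=\varrho\big(\sin(ls)+\sin((l+1)s)\big)
\]
shows that, for $0\le l<J/2$,
\[
\min I_l-\max I_{l+1}=\mu\big(\cos(ls)-\cos((l+1)s)\big)>0 .
\]
Hence there is a continuous function $\varphi$ which equals $\cos(ls)$ on $I_l$ and has slope $1/\mu$ outside these intervals. It is odd, because $I_{J/2-l}=-I_l$, and so it satisfies \eqref{phi}. The phase $\zeta$ in \eqref{wave} is always congruent modulo $2\pi$ to $\pm ls$ for some $0\le l\le J/2$. Then $\re(\nu e^{i\zeta})\in I_l$, and therefore
\begin{equation}\label{feedback}
\varphi\big(\re(\nu e^{i\zeta})\big)=\cos\zeta .
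\end{equation}

We now define the populations. For $v\in V$, let
\[
(p_v,\,p_v^*,\,j_v):=\frac{(1-a)w_v}{\Delta_v}\Big(zc_v-b,\ z(z-bc_v),\ -iz\sin(v\cdot\xi)\Big).
\]
The numbers $p_v$ and $p_v^*$ are even in $v$, and $j_v$ is odd. Direct substitution gives
\begin{gather*}
p_v^*=ap_v+(1-a)w_v,\qquad zp_v=c_vp_v^*-ib\sin(v\cdot\xi)j_v,\\
zj_v=bc_vj_v-i\sin(v\cdot\xi)p_v^*,\qquad (z-1)\nu=\sum_{v\in V}(zp_v-p_v^*).
\end{gather*}
Set $f_v^n(x):=\re\big((p_v+j_v)e^{i\zeta}\big)$ for $v\in V$, and choose $f_0^n$ so that $U^n=\re(\nu e^{i\zeta})$. These are functions on $\T_h$ when $J$ divides $N$. By \eqref{feedback}, the first three relations give \eqref{link}, that is, \eqref{LB} for $v\in V$. The fourth gives $U^{n+1}-U^n=\sum_{v\in V}(f_v^{n+1}-f_v^{n,*})$, which is \eqref{LB} for $v=0$. \hfill$\Box$

\medskip
In the rest of this section we use the parameter
\[
\sigma:=\frac{1+a}{1-a}=\frac{2-\omega_+}{\omega_+},\qquad\text{for which}\qquad\omega_+(2-\omega_+)=\frac{4\sigma}{(1+\sigma)^2}.
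\]

\subsection{Short waves}
To prove (i), take $\xi=(\pi,\dots,\pi)$. The velocities with even coordinate sum have $c_v=1$ and do not contribute to \eqref{nu}. For the others, $c_v=-1$ and $\Delta_v=(z+a)(z+b)$. Thus
\[
\nu=-\frac{2W_{\rm o}(1-a)z}{(z-1)(z+a)}=\frac{2W_{\rm o}}{1-\cos s-i\sigma\sin s}=\frac{W_{\rm o}(1+\varrho^2)(\varrho+i\sigma)}{\varrho(\varrho^2+\sigma^2)} .
\]
If $\varrho^2>\sigma$, then $\mu>0$, and Lemma \ref{Lwave} provides a persistent wave with
\begin{equation}\label{Lodd}
W_{\rm o}L=\frac{\varrho^2(\varrho^2+\sigma^2)}{(1+\varrho^2)(\varrho^2-\sigma)},\qquad \varrho=\tan\frac\pi J .
\end{equation}
The values of $\varrho$ for consecutive even $J$ differ by $\mathcal O(J^{-2})$. As $\sigma\to0$, we can therefore choose $J$ so that $\varrho=\sqrt{2\sigma}+\mathcal O(\sigma)$. Then $\varrho^2=2\sigma+\mathcal O(\sigma^{3/2})$, and
\[
W_{\rm o}L=\Big(4\sigma+\frac{(\varrho^2-2\sigma)^2}{\varrho^2-\sigma}\Big)\frac{1+\sigma^2/\varrho^2}{1+\varrho^2}=4\sigma+\mathcal O(\sigma^2).
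\]
This proves (i).

\subsection{Long waves}
To prove (ii), take $J>m$ and $\xi=ms(1,\dots,1)$. Then $c_v=\cos(ms)$ for all $v\in V$. At $b=1$, we have
\[
\frac{z+b}{z-1}=-\frac i\varrho,\qquad \frac{\Delta_v}z=(1+a)\big(\cos s-\cos(ms)\big)+i(1-a)\sin s,
\]
and \eqref{nu} becomes
\[
\nu=\frac{W(1-\cos(ms))}{\varrho\big(\sin s-i\sigma(\cos s-\cos(ms))\big)} .
\]
Let $J\to\infty$. Since $\varrho\sin s=1-\cos s$,
\[
\re\nu\to Wm^2,\qquad \frac{|\im\nu|}{\varrho\re\nu}=\sigma\,\frac{|\cos s-\cos(ms)|}{1-\cos s}\to\sigma(m^2-1).
\]
For $\omega_+=2-m^{-2}$ we have $\sigma=1/(2m^2-1)$, and hence
\[
\mu\to Wm^2\Big(1-\frac{m^2-1}{2m^2-1}\Big)=\frac{Wm^4}{2m^2-1}=\frac{W}{\omega_+(2-\omega_+)}>\frac1L .
\]
Fix $J$ such that $\mu>1/L$ at $b=1$. By continuity, this inequality holds for all small $\omega_-=1-b>0$. Lemma \ref{Lwave} then gives (ii). \hfill$\Box$

\section{The unstable regime (II): Proof of Theorem \ref{T4}}

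\subsection{Reduction to three unknowns}
Let $\beta=\omega-1$. Since $3$ divides $N$, the class $l(x):=(x_1+\dots+x_d)/h$ in $\Z/3\Z$ is well defined on $\T_h$. Consider the states described by four numbers $X,y_0,y_1,y_2$ through
\[
f_{\pm e_j}(x)=\frac{y_{\pm l(x)}}{2d},\qquad U(x)=U_{l(x)},\qquad U_0=X,\quad U_1=U_2=-\frac X2 .
\]
For such states $U$ has mean zero. All the weights equal $W/(2d)$. Denoting the next step by a prime, the BGK scheme reads
\begin{gather*}
y_l^*=-\beta y_l+\omega W\varphi(U_l),\qquad y_l'=y_{l-1}^*,\\
U_l'=U_l+\tfrac12\big(y_l'+y_{-l}'-y_l^*-y_{-l}^*\big).
\end{gather*}
This class of states is invariant, with $X'=X+y_2^*-y_0^*$. The unknowns $X$, $P:=y_0-y_2$ and $Q:=y_1-y_2$ satisfy the closed system
\begin{equation}\label{map}
X'=X+\beta P-\omega F(X),\qquad P'=\beta Q,\qquad Q'=\beta(Q-P)+\omega F(X),
\end{equation}
where $F(X):=W\big(\varphi(X)-\varphi(-X/2)\big)$. Thus $F(X)=0.7X$ for $X\ge0$ and $F(X)=0.35X$ for $X\le0$. Let $T_+$ and $T_-$ be the linear maps of $\R^3$ given by \eqref{map} in these two cases, and set $T:=T_+T_-T_-T_+$.

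\subsection{An expanding orbit}
First take $\omega=2$. Both $T_+$ and $T_-$ preserve $X+Q$. On the invariant plane $X+Q=0$, write the successive states as $(X,P,Q)=(X_n,-X_{n-1},-X_n)$. Then $T_+$ and $T_-$ act by
\[
X_{n+1}=-0.4X_n-X_{n-1}\qquad\text{and}\qquad X_{n+1}=0.3X_n-X_{n-1},
\]
respectively. Applying $T_+,T_-,T_-,T_+$ to the state with index $1$ gives, with exact decimal coefficients,
\begin{gather*}
X_2=-X_0-0.4X_1,\qquad X_3=-0.3X_0-1.12X_1,\\
\begin{pmatrix}X_4\\X_5\end{pmatrix}=\begin{pmatrix}0.91&0.064\\-0.064&1.0944\end{pmatrix}\begin{pmatrix}X_0\\X_1\end{pmatrix}.
\end{gather*}
This matrix has determinant $1$ and trace $2.0044>2$. Hence $T$ has three distinct real eigenvalues $\lambda>1>\lambda^{-1}$. An eigenvector for $\lambda$ is given by $(X_0,X_1)=(0.064,\lambda-0.91)$, and along its orbit
\[
X_1>0,\qquad X_2<0,\qquad X_3<0,\qquad X_4=\lambda X_0>0 .
\]
These are the signs for which the nonlinear map \eqref{map} coincides successively with $T_+,T_-,T_-,T_+$.

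The real matrix $T$ depends continuously on $\omega$, and $\lambda$ is simple. For $\omega<2$ close to $2$, it therefore still has a real eigenvalue $\lambda>1$, with an eigenvector for which the four strict sign conditions hold. Since \eqref{map} is positively homogeneous, the orbit of this vector is multiplied by $\lambda$ every four steps.

Take this vector as initial value of $(X,P,Q)$, set $y_2=0$ initially, and rescale so that $\|f^0\|_{L^\infty}\le1$. Then $\|U^n\|\ge c\lambda^{n/4}$ with $c$ independent of $N$. Estimate \eqref{growth} follows from \eqref{norms} and Lemma \ref{Lnorm}. The last assertion of Theorem \ref{T4} holds because the scheme is positively homogeneous and the time $t$ corresponds to $\lfloor t/\tau\rfloor$ steps, with $\tau\sim h^2$. \hfill$\Box$

\end{document}
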